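# Empirical Low-Rank Optimal Transport Converges at a Dimension-Free Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-rank optimal transport (OT) minimizes the transport cost over couplings that are mixtures of at most $r$ product measures. Scetbon and Cuturi showed that the plug-in estimator based on $n$ observations overshoots the population cost by at most a parametric term, and left open how far it can undershoot. We answer this question. For every bounded measurable cost on arbitrary Polish spaces, the mean absolute error is at most of order $\sqrt{r/n}\,\log n$. The logarithm cannot be replaced by a lower power: for each $\eta>0$, the worst-case error has exact order $\sqrt{r/n}\,\log r$ when $r\log^2 r\le n\le r^{2-\eta}$. This order remains correct up to a factor $\log\log r$ for all larger $n$ that are polynomial in $r$. In particular, the sample complexity at accuracy $\varepsilon$ is of order $r\log^2(r)/\varepsilon^2$ for all small $\varepsilon\ge r^{-1/2+\eta}$. The upper bound rests on semi-discrete duality and a chaining argument in which all scales share two entropy budgets. The lower bounds rest on packings of complete bipartite graphs.

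## 1 Introduction

Optimal transport (OT) compares two probability measures through the cheapest way of moving one onto the other (Villani, 2009). If the measures are only known through $n$ observations, its value is hard to estimate. In high dimension $d$, the empirical OT cost has worst-case error $n^{-1/d}$ for metric costs (Dudley, 1969) and $n^{-2/d}$ for smooth costs (Manole and Niles-Weed, 2024). Here $d$ may be taken as the smaller of the two intrinsic dimensions (Hundrieser et al., 2024). One remedy is to penalize the coupling by a divergence, and the statistical theory of this approach is well developed (Genevay et al., 2019; González-Sanz et al., 2026).

A second remedy, proposed by Forrow et al. (2019), is to constrain the *rank* of the coupling. Let $\mu$ and $\nu$ be probability measures on Polish spaces $\mathcal X$ and $\mathcal Y$, and let $c\colon\mathcal X\times\mathcal Y\to[0,1]$ be measurable. Denote by $\Pi_r(\mu,\nu)$ the set of couplings of $\mu$ and $\nu$ of the form $\sum_{j=1}^r\lambda_j\,\mu_j\otimes\nu_j$, with probability measures $\mu_j,\nu_j$ and weights $\lambda_j\ge0$. The *low-rank OT cost* is
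$$
T_r(\mu,\nu):=\inf_{\pi\in\Pi_r(\mu,\nu)}\int c\,\mathrm d\pi. \tag{1.1}
$$
This problem underlies a family of scalable solvers (Scetbon et al., 2021; Halmos et al., 2024; Schmidt et al., 2026). In applications it is evaluated at the empirical measures $\hat\mu_n$ and $\hat\nu_n$ of independent i.i.d. samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$. We study the resulting estimators
$$
\hat T_{r,n}\in\{T_r(\hat\mu_n,\nu),\ T_r(\mu,\hat\nu_n),\ T_r(\hat\mu_n,\hat\nu_n)\}. \tag{1.2}
$$

The rank constraint was introduced to escape the curse of dimensionality, but the existing guarantees do not show that $\hat T_{r,n}$ does so. Forrow et al. (2019, Theorem 4) obtained the rate $(r^3d\log(r)/n)^{1/2}$ for a surrogate of (1.1) under squared Euclidean costs on the unit ball of $\mathbb R^d$. For continuous costs on compact spaces, Scetbon and Cuturi (2022, Propositions 3 and 4) proved consistency and the one-sided bound
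$$
T_r(\hat\mu_n,\hat\nu_n)-T_r(\mu,\nu)\le 11\sqrt{\frac rn}+K_r\left(\sqrt{\frac{\log(40/\delta)}n}+\frac{\sqrt r\log(40/\delta)}n\right) \tag{1.3}
$$
with probability at least $1-2\delta$. The constant $K_r$ is inversely proportional to the smallest weight of an optimal coupling.

They left open a bound in the opposite direction, and to our knowledge no rate has been obtained since. The two directions differ in nature. For (1.3), it suffices to adapt one population optimizer to the sample. The reverse bound must rule out that *any* factorization overfits the data.

We prove a two-sided bound without assumptions on the spaces, the measures, or the regularity of the cost (Theorem 2.3):[^1]
$$
\mathbb E\big|\hat T_{r,n}-T_r(\mu,\nu)\big|\lesssim\sqrt{\frac rn}\,\log n. \tag{1.4}
$$
For fixed $r$, the rate is $O(n^{-1/2})$ whenever $T_r(\mu,\nu)<T_{r-1}(\mu,\nu)$ (Proposition 2.5).

In view of (1.3), one might expect $\sqrt{r/n}$ to be the true worst-case order. This is false. Let $\Delta(r,n)$ be the supremum of the left side of (1.4) over all spaces, costs and measures. For $\eta\in(0,1)$ and large $r$, Theorems 2.3 and 3.1 give
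$$
\Delta(r,n)\asymp_\eta\sqrt{\frac rn}\,\log r\qquad\text{if } r\log^2r\le n\le r^{2-\eta}. \tag{1.5}
$$
The lower bound extends to all $n\ge r\log^2r$ at the price of a factor $\log\log r$. By (1.4) and (1.5), the least sample size from which on $\Delta(r,n)\le\varepsilon$ satisfies
$$
n^*(r,\varepsilon)\asymp_\eta\frac{r\log^2r}{\varepsilon^2}\qquad\text{for } r^{-1/2+\eta}\le\varepsilon\le\varepsilon_0(\eta).
$$

Section 2 derives the upper bounds and Section 3 the lower bounds. Section 4 states what remains open. The chaining argument is given in Appendix A.

[^1]: The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that are universal unless a subscript indicates otherwise.

## 2 Dimension-Free Convergence

We write $P(f)=\int f\,\mathrm dP$. A measure placed in an argument of a function is integrated out, as in $c(\mu,y)=\int c(x,y)\,\mathrm d\mu(x)$. The total variation norm is $\|\cdot\|_1$, and $\mathrm{KL}$ denotes relative entropy. We use the Donsker–Varadhan inequality $Q(f)\le\mathrm{KL}(Q\|P)+\log P(e^f)$.

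### 2.1 Duality and Complexity

Once the factors of $\mu$ are fixed, (1.1) is a semi-discrete OT problem. As in Hundrieser et al. (2024), its error is controlled by an empirical process indexed by the $c$-transforms of potentials on the finite side. Here the cost of the semi-discrete problem varies as well, because it depends on the factors.

For $0\le\alpha\le1/r$, let $T_r^\alpha$ be the value of (1.1) under the additional constraint $\lambda_j\ge\alpha$ for all $j$. Set
$$
\mathcal F_\alpha:=\Big\{y\mapsto\min_{j\le r}\big(c(\mu_j,y)-w_j\big)\ \Big|\ \mu_j\ll\mu\text{ probability measures},\ \alpha\mu_j\le\mu,\ w\in[0,1]^r\Big\}.
$$

**Lemma 2.1** (Semi-discrete reduction). *For all probability measures $\nu,\nu'$ on $\mathcal Y$,*
$$
|T_r^\alpha(\mu,\nu)-T_r^\alpha(\mu,\nu')|\le\sup_{f\in\mathcal F_\alpha}|\nu(f)-\nu'(f)|\le\|\nu-\nu'\|_1. \tag{2.1}
$$
*Moreover, $T_r\le T_r^\alpha\le T_r+2r\alpha$.*

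*Proof.* Fix a decomposition $\mu=\sum_j\lambda_j\mu_j$ with $\lambda_j\ge\alpha$, taking $\mu_j=\mu$ if $\lambda_j=0$. Choosing the $\nu_j$ amounts to coupling $\lambda$ and $\nu$ under the cost $(j,y)\mapsto c(\mu_j,y)$. This cost becomes continuous once $y$ is mapped to $(c(\mu_j,y))_j\in[0,1]^r$. By Kantorovich duality (Villani, 2009, Theorem 5.10), the optimal value is
$$
\max_{w\in[0,1]^r}\ \sum_j\lambda_jw_j+\int\min_j\big(c(\mu_j,y)-w_j\big)\,\mathrm d\nu(y).
$$
The restriction on $w$ is harmless, since $c$-concave potentials have oscillation at most one and can be shifted. The integrand belongs to $\mathcal F_\alpha$ and is bounded by one in absolute value. Taking the infimum over decompositions proves (2.1).

Now let $\pi=\sum_j\lambda_j\mu_j\otimes\nu_j\in\Pi_r(\mu,\nu)$ and $\ell_j=(1-r\alpha)\lambda_j$. The coupling
$$
\pi'=\sum_j\frac{(\ell_j\mu_j+\alpha\mu)\otimes(\ell_j\nu_j+\alpha\nu)}{\ell_j+\alpha}
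$$
has weights at least $\alpha$. Both $\pi$ and $\pi'$ dominate $\sum_j(\ell_j-\alpha)_+\,\mu_j\otimes\nu_j$, which has mass at least $1-2r\alpha$. Their costs therefore differ by at most $2r\alpha$. ∎

The class $\mathcal F_\alpha$ is separable in the uniform norm. Furthermore, $T_r(\mu,\hat\nu_n)$ is continuous in $(c(\cdot,Y_i))_i\in L^1(\mu)^n$, and $T_r(\hat\mu_n,\hat\nu_n)$ is continuous in the cost matrix. Hence all quantities below are measurable.

For a general cost, $\mathcal F_\alpha$ need not be totally bounded in the uniform norm. Its complexity is instead limited by the bound $\mathrm{KL}(\mu_j\|\mu)\le\log(1/\alpha)$. The next result, proved in Appendix A, quantifies this.

**Proposition 2.2** (Complexity of maxima). *Let $(\Omega,P)$ be a probability space and let $a_1,\dots,a_n\colon\Omega\to[-1,1]$ be measurable. Assume $n\ge2$, $r\le n$ and $L\ge1$. Let $\mathcal U$ be the set of tuples $u=(u_1,\dots,u_r)$ of probability measures with $\mathrm{KL}(u_j\|P)\le L$ for all $j$. Then, for independent uniform signs $\sigma_i$,*
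$$
\mathbb E\sup_{u\in\mathcal U}\Big|\sum_{i=1}^n\sigma_i\max_{j\le r}u_j(a_i)\Big|\lesssim\sqrt{nrL\log n}. \tag{2.2}
$$

The $\ell_\infty$ contraction inequality of Foster and Rakhlin (2019) yields (2.2) with an extra factor $\log^{1+\delta}n$ for any $\delta>0$. Removing this factor is necessary for (1.5).

### 2.2 Upper Bounds

**Theorem 2.3** (Dimension-free rate). *Let $\mathcal X$ and $\mathcal Y$ be Polish and let $c\colon\mathcal X\times\mathcal Y\to[0,1]$ be measurable. For all $\mu$, $\nu$, $r\ge1$ and $n\ge2$, each estimator in (1.2) satisfies*
$$
\mathbb E\big|\hat T_{r,n}-T_r(\mu,\nu)\big|\lesssim\sqrt{\frac rn}\,\log n.
$$
*The absolute error exceeds its mean by $s>0$ with probability at most $e^{-ns^2/4}$.*

*Proof.* We may assume $r\le n$. Lemma 2.1 with $\alpha=1/n$ and symmetrization give
$$
\mathbb E|T_r(\mu,\hat\nu_n)-T_r(\mu,\nu)|\le\frac{2r}n+\frac2n\,\mathbb E\sup_{f\in\mathcal F_\alpha}\Big|\sum_i\sigma_if(Y_i)\Big|.
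$$
Condition on the $Y_i$ and take
$$
\Omega=\mathcal X\times\{0,1\},\qquad P=\mu\otimes\mathrm{Ber}(1/2),\qquad a_i(x,z)=z-c(x,Y_i).
$$
For $u_j=\mu_j\otimes\mathrm{Ber}(w_j)$, we have $-f(Y_i)=\max_ju_j(a_i)$ and $\mathrm{KL}(u_j\|P)\le\log(2/\alpha)$. Proposition 2.2 with $L=\log(2n)$ proves the claim for $T_r(\mu,\hat\nu_n)$, and by symmetry for $T_r(\hat\mu_n,\nu)$.

The bound is uniform in $\mu$, so it also applies conditionally on $\hat\mu_n$. The two-sample case follows by the triangle inequality. Finally, (2.1) shows that changing one observation changes $\hat T_{r,n}$ by at most $2/n$, and McDiarmid's inequality gives the tail bound. ∎

Upward deviations carry no logarithm. The following version of (1.3), which is free of $K_r$, will be needed in Section 3.

**Lemma 2.4** (Upward deviations). *It holds that $\mathbb E\,(T_r(\hat\mu_n,\nu)-T_r(\mu,\nu))_+\le2\sqrt{r/n}$.*

*Proof.* Fix $\pi=\sum_j\lambda_j\mu_j\otimes\nu_j\in\Pi_r(\mu,\nu)$. Generate $X_i$ by drawing $J_i\sim\lambda$ and then $X_i\sim\mu_{J_i}$. Let $\hat\lambda$ be the empirical law of the $J_i$. The measure $n^{-1}\sum_i\delta_{X_i}\otimes\nu_{J_i}$ belongs to $\Pi_r(\hat\mu_n,\sum_j\hat\lambda_j\nu_j)$. By (2.1),
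$$
T_r(\hat\mu_n,\nu)\le\frac1n\sum_ic(X_i,\nu_{J_i})+\|\hat\lambda-\lambda\|_1.
$$
The first term has mean $\pi(c)$ and variance at most $1/n$. The second has mean at most $\sum_j\sqrt{\lambda_j/n}\le\sqrt{r/n}$. Now let $\pi(c)$ approach $T_r(\mu,\nu)$. ∎

For a fixed problem, the factor $\log n$ disappears as soon as the last component is of any use.

**Proposition 2.5** (Active rank constraint). *If $r\ge2$ and $\theta:=T_{r-1}(\mu,\nu)-T_r(\mu,\nu)>0$, then*
$$
\limsup_{n\to\infty}\sqrt n\;\mathbb E\big|\hat T_{r,n}-T_r(\mu,\nu)\big|\lesssim r\sqrt{\log(2r/\theta)}.
$$

*Proof.* Put $\alpha=\theta/(4r)$. Merging a component of weight below $\alpha$ with another component changes the cost by at most $2\alpha$, by the domination argument in Lemma 2.1. Thus $T_r\ge\min\{T_r^\alpha,\,T_{r-1}-2\alpha\}$ for any pair of marginals.

It follows that $T_r=T_r^\alpha$ for the population. The same holds for the sample if $\hat T_{r,n}$ and $\hat T_{r-1,n}$ both have error below $\theta/4$. By Theorem 2.3, this fails with probability exponentially small in $n$. By (2.1) and symmetrization, it remains to bound the left side of (2.2) by a multiple of $r\sqrt{nL}$, where $L=\log(2/\alpha)$.

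The maximum is $1$-Lipschitz in the Euclidean norm. The vector contraction inequality (Maurer, 2016) therefore gives
$$
\mathbb E\sup_u\sum_i\sigma_i\max_ju_j(a_i)\le\sqrt2\,\sum_j\mathbb E\sup_{u_j}\sum_i\sigma_{ij}\,u_j(a_i)\le2r\sqrt{nL},
$$
where the $\sigma_{ij}$ are independent signs and the last step is the Donsker–Varadhan inequality. Inserting absolute values costs a factor two and an additive term of order $\sqrt n$. ∎

## 3 Sharpness in the Rank

**Theorem 3.1** (Lower bounds). *Let $\eta\in(0,1)$, let $r\ge r_0(\eta)$, and let $n\ge r\log^2r$. For each estimator in (1.2), the following bounds hold already on finite spaces.*

*(a) If $n\le r^{2-\eta}$, then $\Delta(r,n)\gtrsim_\eta\sqrt{r/n}\,\log r$.*

*(b) Without an upper restriction on $n$, it holds that $\Delta(r,n)\gtrsim\sqrt{r/n}\,\log r/\log\log r$.*

In the examples, $\nu$ lives on the edges of a bipartite graph. One component of a coupling can serve about $\log r$ vertices, and hence about $\log^2r$ edges. Every dense subgraph contains $r$ edge-disjoint complete bipartite graphs of this size. The components can therefore all be placed on edges that happen to be overrepresented in the sample.

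**Remark 3.2** (Metric costs). On finite spaces, $1+c$ extends to a metric on the disjoint union of $\mathcal X$ and $\mathcal Y$, since it takes values in $[1,2]$. The lower bounds thus also hold when the cost is the distance on a common metric space of diameter at most two.

### 3.1 Transport on a Bipartite Graph

Throughout, $r$ is sufficiently large depending on $\eta$. Let $\gamma\le10^{-4}\eta$ be a small positive constant, fixed after Lemma 3.6. Let $t\le\gamma\log r$ be an integer that tends to infinity with $r$. Define
$$
q=16t,\qquad\kappa=\frac1{16r},\qquad K=\kappa^{-1/(2t)},\qquad D=\lceil4q\sqrt r\rceil,\qquad\rho_1=\frac\kappa{8q^2}=\frac{2^{-15}}{rt^2}.
$$
Then $K\ge16$ and $D^2\rho_1\le1/4$. We also set
$$
\vartheta=2D\kappa\,(16r)^{\eta/4},\qquad\text{so that}\qquad 1/r\le\vartheta\lesssim r^{-1/2+\eta/4}\log r.
$$

Let $A$ and $B$ be disjoint sets of $D$ vertices each, and let $E=A\times B$. Let $P$ be the law of i.i.d. $\mathrm{Ber}(1/K)$ variables on $\Omega=\{0,1\}^{A\cup B}$. The spaces are $\mathcal X=\Omega\cup\{*\}$ and $\mathcal Y=E\cup\{*\}$. We take $\mu=(P+\delta_*)/2$. For $\rho\le\rho_1$, the measure $\nu_\rho$ gives mass $\rho$ to each edge and the remaining mass to $*$.

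The cost is $c=(1-g)/8$, where the *gain* $g$ is
$$
g(x,(a,b))=4x_a+4x_b-7\quad\text{on }\Omega\times E,\qquad g=0\quad\text{elsewhere}.
$$
Thus $T_r(\mu,\nu)=(1-\Gamma(\nu))/8$ with $\Gamma(\nu):=\sup_{\pi\in\Pi_r(\mu,\nu)}\pi(g)$.

A probability measure $\nu'$ on $\mathcal Y$ is called *$\rho$-rich* if $\nu'(E)\le1/2$ and at least $D^2/8$ edges have mass at least $\rho$. For such $\nu'$ we use the following *completion*. Any sum of at most $r-2$ product measures on $\Omega\times E$, with marginals dominated by $P/2$ and $\nu'$, extends to an element of $\Pi_r(\mu,\nu')$ with the same gain. Indeed, one further component couples the unused edge mass to $*\in\mathcal X$, and another couples what remains of $\mu$ to $*\in\mathcal Y$.

**Lemma 3.3** (Entropy budget). *Let $Q\le MP$ be a probability measure on $\Omega$ and put $\zeta_a=Q(x_a=0)$. For every vertex set $S$,*
$$
\sum_{a\in S}\big((1-2\zeta_a)\log K-1/K\big)\le\log M. \tag{3.1}
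$$
*If $M\le\kappa^{-2}$, then at most $q$ vertices have $\zeta_a\le1/2$, and every edge $e$ with $g(Q,e)>-1$ joins two of them.*

*Proof.* Since $P$ is a product measure, the relative entropies of the one-dimensional marginals sum to at most $\mathrm{KL}(Q\|P)\le\log M$. The term of $a$ is nonnegative and at least $(1-\zeta_a)\log K-H(\zeta_a)$, where $H$ is the binary entropy. The inequality $H(\zeta)\le\zeta\log K+\log(1+1/K)$ gives (3.1).

As $H\le\log2\le\frac14\log K$, each vertex with $\zeta_a\le1/2$ contributes at least $\frac14\log K$. The count follows from $\log\kappa^{-2}=4t\log K$. Finally, $g(Q,(a,b))=1-4\zeta_a-4\zeta_b$. ∎

**Lemma 3.4** (Packing). *Every set of at least $D^2/8$ edges contains $r$ edge-disjoint complete $q\times q$ bipartite graphs whose vertex sets $S_1,\dots,S_r$ have the following property. If $\varphi_j\colon\Omega\to[0,1]$ depends only on the coordinates in $S_j$ and $P(\varphi_j)\le\kappa$ for all $j$, then*
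$$
\sum_{k\ne j}\mathrm{Cov}_P(\varphi_j,\varphi_k)\le\kappa\vartheta\qquad\text{for each }j. \tag{3.2}
$$
*Moreover, the functions $\psi_j=\varphi_j\prod_{k\ne j}(1-\varphi_k)$ satisfy $\sum_j\psi_j\le1$, and $P(\psi_j)\ge\kappa/2$ whenever $P(\varphi_j)=\kappa$.*

*Proof.* We select the graphs greedily, subject to $|S_j\cap S_k|\le\eta t/2$, by the counting argument of Kővári et al. (1954). Since $rq^2\le D^2/16$, at least $D^2/16$ edges remain at each step.

Let $A'\subset A$ and $B'\subset B$ be independent uniform $q$-subsets. Let $N$ be the number of common neighbors of $A'$ in the remaining graph. A uniform $q$-subset lies in a given set of size $d$ with probability at least $((d-q)_+/D)^q$. Also, $q/D\le r^{-1/2}\le32^{-q}/2$. Two applications of Jensen's inequality give $\mathbb EN\ge32^{-q}D$ and
$$
\mathbb P(\text{all edges of }A'\times B'\text{ remain})\ge(32^{-q}-q/D)^q\ge64^{-q^2}.
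$$
The probability that $A'\cup B'$ meets an earlier $S_k$ in more than $\eta t/2$ vertices is at most $r\,4^q\,r^{-\eta t/4}$. This is smaller than $64^{-q^2}$, because for $t\ge10/\eta$,
$$
\log r+q\log4+q^2\log64\le\log r+1100\,t^2<\tfrac14\eta t\log r.
$$
The selection can therefore be continued for $r$ steps.

By edge-disjointness, each vertex lies in at most $D/q$ of the sets $S_k$. Hence $S_j$ meets at most $2D$ others, and only these contribute to (3.2). Given the coordinates in $S_j\cap S_k$, the functions $\varphi_j$ and $\varphi_k$ are independent. Each configuration of these coordinates has probability at least $K^{-\eta t/2}=(16r)^{-\eta/4}$. Thus $P(\varphi_j\varphi_k)\le(16r)^{\eta/4}\kappa^2$, which proves (3.2).

The sum $\sum_j\psi_j$ is the probability of exactly one success in independent trials with success probabilities $\varphi_j$, so it is at most one. If $P(\varphi_j)=\kappa$, then
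$$
P(\psi_j)\ge\kappa-\sum_{k\ne j}P(\varphi_j\varphi_k)\ge\kappa(1-r\kappa-\vartheta)\ge\kappa/2.\qquad∎
$$

**Lemma 3.5** (Gain of rich measures). *If $\rho\le\rho_1$ and $\nu'$ is $\rho$-rich, then $\Gamma(\nu')\ge(r-2)t^2\rho$.*

*Proof.* Apply Lemma 3.4 to the edges of mass at least $\rho$, and pick a complete $t\times t$ subgraph of the $j$-th graph. Let $\nu_j$ be uniform on its edges. Let $\varphi_j$ indicate that its $2t$ coordinates all equal one, so that $P(\varphi_j)=K^{-2t}=\kappa$.

Put $Q_j=\psi_jP/P(\psi_j)$. Since $t^2\rho\le\kappa/8\le P(\psi_j)/2$, the measure $t^2\rho\sum_{j\le r-2}Q_j\otimes\nu_j$ can be completed. The gain equals one on its support. ∎

**Lemma 3.6** (Sampling produces rich measures). *There is a universal $C_0\ge1$ with the following property. Let $\rho\le\rho_1$, $n\rho\ge C_0$ and $0<\varepsilon\le\frac12(n\rho)^{-1/2}$. Suppose that $\Gamma(\nu')\ge\Gamma(\nu_\rho)+d$ for all $(1+\varepsilon)\rho$-rich $\nu'$. Then*
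$$
\Delta(r,n)\ge d/64-2\sqrt{r/n}.
$$

*Proof.* Sample from $\nu_\rho$. A standard normal variable exceeds $1/2$ with probability above $0.3$. By the Berry–Esseen theorem, for large $C_0$, each edge therefore has empirical mass at least $(1+\varepsilon)\rho$ with probability at least $1/4$.

The fraction of such edges lies in $[0,1]$ and has mean at least $1/4$. It is thus at least $1/8$ with probability at least $1/7$. Also, $\mathbb P(\hat\nu_n(E)>1/2)\le e^{-n/8}$. Hence $\hat\nu_n$ is $(1+\varepsilon)\rho$-rich with probability at least $1/8$, and
$$
\mathbb E\,\big(T_r(\mu,\nu_\rho)-T_r(\mu,\hat\nu_n)\big)_+\ge d/64.
$$
This covers both one-sample estimators, after exchanging the two spaces if needed. For the two-sample estimator, apply Lemma 2.4 conditionally on $\hat\nu_n$. ∎

Since $n\ge r\log^2r$, we have $n\rho_1\ge2^{-15}\gamma^{-2}$. We fix $\gamma$ so small that this is at least $1024\,C_0$. In both parts of the proof we use
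$$
\varepsilon:=\tfrac12(n\rho_1)^{-1/2}\asymp t\sqrt{r/n},\qquad\text{which satisfies }\varepsilon\le1. \tag{3.3}
$$

### 3.2 Subquadratic Sample Sizes

For part (a), we do not need to know the population optimizer. Any coupling can be moved onto the heavy edges of a rich measure at almost no loss. The proof uses the inequality of Harris (1960): under a product measure on $\Omega$, any two increasing functions have nonnegative covariance.

**Proposition 3.7** (Relocation). *Let $\rho\le\rho_1$. Then $\Gamma(\nu_\rho)\le rq^2\rho+1/r$. Moreover, every $\rho$-rich $\nu'$ satisfies $\Gamma(\nu')\ge\Gamma(\nu_\rho)-5\vartheta$.*

*Proof.* **Step 1: Trimming.** The restriction of $\pi\in\Pi_r(\mu,\nu_\rho)$ to $\Omega\times E$ has the form $\sum_j\lambda_jQ_j\otimes\nu_j$, where $\sum_j\lambda_jQ_j\le P/2$ and $\lambda_j\nu_j(\{e\})\le\rho$ for each edge $e$.

Discard the components with $\lambda_j<\kappa^2$. From each other component, remove the edges with $g(Q_j,e)\le0$ and adjust $\lambda_j$ and $\nu_j$. This removal does not decrease the gain. By Lemma 3.3, each remaining $\nu_j$ lives on a complete $q\times q$ graph, so $\lambda_j\le q^2\rho\le\kappa/8$.

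Discard up to two more components so that at most $r-2$ remain. The total loss is at most $r\kappa^2+\kappa/4\le1/r$. This proves the first claim.

**Step 2: Copying.** Apply Lemma 3.4 to the edges of $\nu'$-mass at least $\rho$. Copy $\nu_j$ by a graph isomorphism to a measure $\nu_j'$ on the $j$-th graph of the packing. Then $\sum_j\lambda_j\nu_j'\le\nu'$. The functions $g_j=g(\cdot,\nu_j)$ and $g_j'=g(\cdot,\nu_j')$ are increasing, take values in $[-7,1]$, and have the same law under $P$. Define
$$
\Lambda(w)=\sum_j\lambda_jw_j+\tfrac12P\big(\max_j(g_j-w_j)_+\big),
$$
and define $\Lambda'$ in the same way from the $g_j'$.

The trimmed gain $\sum_j\lambda_jQ_j(g_j)$ is at most $\Lambda(w)$ for every $w$. By linear programming duality, $\inf_w\Lambda'(w)$ is the maximum of $\sum_j\lambda_jQ_j'(g_j')$ over probability measures with $\sum_j\lambda_jQ_j'\le P/2$. Completion gives $\Gamma(\nu')\ge\inf\Lambda'$. Since $1/r\le\vartheta$, it remains to show $\inf\Lambda\le\inf\Lambda'+4\vartheta$.

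**Step 3: Only rare events matter.** Put $w_j^0=\min\{s:P(g_j'>s)\le\kappa\}\ge-7$. Choose $\varphi_j$ depending on the coordinates in $S_j$ such that
$$
\mathbf 1\{g_j'>w_j^0\}\le\varphi_j\le\mathbf 1\{g_j'\ge w_j^0\},\qquad P(\varphi_j)=\kappa.
$$
Set $\varphi_j=0$ for unused indices. Given $w$, let $\bar w_j=\max(w_j,w_j^0)$.

Suppose that $\psi_j(x)>0$ and $\bar w_j>w_j$. Then $g_j'(x)\ge\bar w_j$ and $g_k'(x)\le\bar w_k$ for all $k\ne j$. Replacing $\bar w$ by $w$ thus raises $\max_k(g_k'(x)-\bar w_k)_+$ by at least $\bar w_j-w_j$. As $\sum_j\psi_j\le1$, it follows that
$$
\max_j(g_j'-w_j)_+\ge\max_j(g_j'-\bar w_j)_++\sum_j\psi_j\,(\bar w_j-w_j).
$$
Integration yields $\Lambda'(w)-\Lambda'(\bar w)\ge\sum_j(\kappa/4-\lambda_j)(\bar w_j-w_j)\ge0$. The infimum of $\Lambda'$ may therefore be restricted to $w\ge w^0$.

**Step 4: Comparison.** Let $w\ge w^0$ and $s\ge0$. The events $W_j=\{g_j>w_j+s\}$ and $W_j'=\{g_j'>w_j+s\}$ are increasing and have the same probability $p_j\le\kappa$. We claim that
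$$
P\Big(\bigcup_jW_j\Big)\le1-\prod_j(1-p_j)\le P\Big(\bigcup_jW_j'\Big)+\sum_{j<k}\mathrm{Cov}(\mathbf 1_{W_j'},\mathbf 1_{W_k'}). \tag{3.4}
$$
The first inequality follows from that of Harris. The second is a standard estimate for associated variables (cf. Newman, 1984). To see it, let $U_k=\bigcup_{j<k}W_j'$. Then
$$
P(U_{k+1}^c)=(1-p_k)P(U_k^c)+\mathrm{Cov}(\mathbf 1_{U_k},\mathbf 1_{W_k'}).
$$
The function $\sum_{j<k}\mathbf 1_{W_j'}-\mathbf 1_{U_k}$ is increasing, so the last covariance is at most $\sum_{j<k}\mathrm{Cov}(\mathbf 1_{W_j'},\mathbf 1_{W_k'})$. Induction on $k$ proves (3.4).

By (3.2), the sum in (3.4) is at most $r\kappa\vartheta\le\vartheta$. Integrating over $s\in[0,8]$ gives $\Lambda(w)\le\Lambda'(w)+4\vartheta$. ∎

*Proof of Theorem 3.1(a).* Let $t=\lfloor\gamma\log r\rfloor$, and let $I$ be the least integer with $(1+\varepsilon)^I\ge512$. Then $I\lesssim1/\varepsilon$ and $\rho_0:=(1+\varepsilon)^{-I}\rho_1\ge\rho_1/1024$. The measure $\nu_{\rho_1}$ is $\rho_1$-rich, so Lemma 3.5 and Proposition 3.7 give
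$$
\Gamma(\nu_{\rho_1})-\Gamma(\nu_{\rho_0})\ge(r/2-2)\,t^2\rho_1-1/r\gtrsim1.
$$
By telescoping, some $\rho\in[\rho_0,\rho_1/(1+\varepsilon)]$ satisfies $\Gamma(\nu_{(1+\varepsilon)\rho})-\Gamma(\nu_\rho)\ge c_0\varepsilon$, with a universal $c_0>0$. By Proposition 3.7, Lemma 3.6 applies with $d=c_0\varepsilon-5\vartheta$.

For $n\le r^{2-\eta}$, (3.3) gives $\varepsilon\gtrsim_\eta r^{-1/2+\eta/2}\log r$. Both $\vartheta$ and $\sqrt{r/n}$ are therefore $o(\varepsilon)$ as $r\to\infty$, uniformly in $n$. We conclude that $\Delta(r,n)\gtrsim\varepsilon\gtrsim_\eta\sqrt{r/n}\,\log r$. ∎

### 3.3 Arbitrary Sample Sizes

For large $n$, the loss $\vartheta$ is no longer negligible. A slightly smaller $t$ allows us to compute the population value exactly.

*Proof of Theorem 3.1(b).* Take $\eta=1/2$ and $t=\lfloor\log r/(10\log\log r)\rfloor$, so that $K\ge\log^5r$. Modify the gain by setting $g(x,e)=-7$ for all edges $e$ whenever $x$ has more than $D/10$ ones.

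By Hoeffding's inequality, these $x$ have probability at most $\kappa/4$. Lemma 3.5 remains valid: setting $\psi_j=0$ on these $x$ leaves $P(\psi_j)\ge\kappa/4$, which suffices for its proof. Lemmas 3.3 and 3.6 remain valid as well.

Put $\rho=\rho_1/2$ and $m=t^2\rho=\kappa/4096$. We show that
$$
\Gamma(\nu_\rho)\le(r-2)m. \tag{3.5}
$$
Given (3.5), Lemma 3.5 shows that Lemma 3.6 applies with $d=(r-2)m\varepsilon\gtrsim\varepsilon$. The claim then follows from (3.3) and $t\to\infty$.

Consider one component $\lambda\mu'\otimes\nu'$ of a coupling in $\Pi_r(\mu,\nu_\rho)$. Let $G$ be its gain, and put $\alpha=\lambda\mu'(\Omega)$ and $\beta=\lambda\nu'(E)$. We establish five facts.

1. $G\le m$.
2. If $\alpha\ge2\kappa$, then $G\le m-m/\log(16r)$.
3. If $\alpha\ge1/K$, then $G\le0$.
4. If $G>m/2$, then $\beta\le2q^2\rho$.
5. If $\beta\ge D^2\rho/4$, then $G\le-2\alpha\beta$.

Since $G\le\alpha$, we may assume $\alpha\ge m/2\ge\kappa^2$ in facts 1–4. Let $Q=\mu'(\cdot\mid\Omega)\le P/(2\alpha)$, with $\zeta_a$ as in Lemma 3.3. Let $s\le q$ be the number of vertices with $\zeta_a<1/4$, and let $Z$ be the sum of $\zeta_a$ over these vertices. Then
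$$
G\le\rho\sum_{e\in E}g(Q,e)_+\le\rho\sum_{(a,b)\in E}(1-4\zeta_a)_+(1-4\zeta_b)_+\le\rho\Big(\frac{s-4Z}2\Big)^2,
$$
where $s-4Z\ge0$. By (3.1), for large $r$,
$$
s-2Z\le2t+\frac{\log(\kappa/(2\alpha))+q/K}{\log K}\le2t+\frac12. \tag{3.6}
$$

If $s\le2t$, then $s-4Z\le2t$. If $s\ge2t+1$, then $s-4Z=2(s-2Z)-s\le2t$. This proves fact 1.

For $\alpha\ge2\kappa$, the first inequality in (3.6) gives $s-4Z\le2t-1/\log K$. Fact 2 follows because $2t\log K=\log(16r)$.

For $\alpha\ge1/K$, we have $Q\le KP/2$. Thus $\zeta_a\ge1/2$ for all $a$, which gives fact 3.

By Lemma 3.3, all but at most $q^2$ edges have $g(Q,e)\le-1$. If $G>0$, the exceptional edges must carry at least half of the mass $\beta$. This gives fact 4.

For fact 5, each $x$ has gain $1$ on at most $(D/20)^2$ edges and gain at most $-3$ on the others. The former edges have probability at most $1/100$ under $\nu'(\cdot\mid E)$. Hence $G\le-2\alpha\beta/\lambda\le-2\alpha\beta$.

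Suppose now that a coupling violates (3.5). Its $r$ deficits $m-G_j$ are nonnegative and sum to less than $2m$. At most three components then have $G_j\le m/2$. By fact 4, the others carry edge mass at most $2rq^2\rho\le D^2\rho/8$ in total. So some component, say the first, has $\beta_1\ge D^2\rho/4$.

By fact 5, its deficit is at least $m+2\alpha_1\beta_1$. Consequently $\alpha_1\le m/(2\beta_1)\le2t^2/D^2\le1/8$, and the remaining deficits sum to less than $m$. By fact 3, all $j\ge2$ have $\alpha_j<1/K$. By fact 2, fewer than $\log(16r)$ of them have $\alpha_j\ge2\kappa$. Therefore
$$
\frac12=\sum_j\alpha_j\le\frac18+\frac{\log(16r)}K+2r\kappa=\frac14+o(1),
$$
which is a contradiction. ∎

## 4 Discussion

A rank constraint removes the dimension from the convergence rate of empirical OT for every bounded cost. The worst-case error is asymmetric. The estimator overshoots by at most order $\sqrt{r/n}$, whereas overfitting can make it undershoot by a further factor $\log r$.

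Three questions remain open. First, for polynomial sample sizes beyond the range of (1.5), our bounds differ by a factor $\log\log r$. Second, if $n$ grows faster than every power of $r$, we do not know whether $\log n$ in Theorem 2.3 can be replaced by a function of $r$ alone. Proposition 2.5 removes $\log n$ only for a fixed problem with an active rank constraint. Third, Theorem 3.1 concerns the plug-in estimators, and it does not exclude that a bias-corrected estimator saves logarithmic factors.

## A Bounds on the Rademacher Complexity

We prove Proposition 2.2 by describing each $u\in\mathcal U$ at increasing precision through multiplicative updates. Bounding complexity by such updates goes back to Zhang (2002). Burstein et al. (2026) recently used an entropic descent to remove a logarithm from restricted isometry bounds. We also use Richardson extrapolation in the temperature (cf. Chizat et al., 2020), a selection rule in the spirit of Lepski (1990), and PAC-Bayesian chaining (Audibert and Bousquet, 2007).

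The point of the argument is that two quantities have bounded totals over all scales. These are the normalized description lengths (Lemma A.1) and the squared normalized errors in recovering a maximum (Lemma A.2).

For $v\in\mathbb R^r$ and $\tau>0$, put
$$
F_\tau(v)=\tau\log\sum_je^{v_j/\tau},\qquad p^\tau_j(v)=e^{(v_j-F_\tau(v))/\tau}.
$$
Directly from the definition,
$$
\langle p^\tau(v),v-v'\rangle=F_\tau(v)-F_\tau(v')+\tau\,\mathrm{KL}\big(p^\tau(v)\,\|\,p^\tau(v')\big). \tag{A.1}
$$
Let $S=\lceil\log_2n\rceil$ and $\delta_s=2^{-s}$. For $u\in\mathcal U$, write $v_i=(u_j(a_i))_{j\le r}$.

**Lemma A.1** (Encoding). *There are probability measures $\mathsf P$ and $\mathsf Q_u$, $u\in\mathcal U$, on a countable set of transcripts, each divided into rounds $0,\dots,S$, with the following properties.*

*(i) Let $I_s(u)$ be the relative entropy of the law of rounds $0,\dots,s$ under $\mathsf Q_u$ with respect to their law under $\mathsf P$. Then $\sum_{s=0}^S\delta_s^2I_s(u)\lesssim rL$.*

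*(ii) Rounds $0,\dots,s$ determine vectors $\hat v_1^s,\dots,\hat v_n^s\in[-1,1]^r$, without reference to $u$. Almost surely under $\mathsf Q_u$, there are $\xi_i^s\ge0$ with $\sum_i(\xi_i^s)^2\lesssim n$ and*
$$
|F_{\delta_{s+l}}(v_i)-F_{\delta_{s+l}}(\hat v_i^s)|\le\delta_s(2^l+\xi_i^s)\qquad\text{for all }i\text{ and all integers }l\ge0. \tag{A.2}
$$

*Proof.* A transcript is a sequence of messages that update a state $(\hat u_1,\dots,\hat u_r)$, initially $(P,\dots,P)$. Write $\hat v_i=(\hat u_j(a_i))_j$ for the current state.

In round $s$, a message is either "stop", which ends the round, or a tuple $(l,k,e,i,j)$ with integers $l\ge0$, $k\ge1$ and a sign $e$. Such a tuple replaces $\hat u_j$ by the probability measure proportional to $\exp(ek\delta_sa_i)\,\hat u_j$. Below, $\tau=\delta_{s+l}$.

Under $\mathsf P$, the next message is "stop" with probability $1/2$. Each triple $(l,k,e)$ has probability $2^{-l-k-3}$. Given the triple, $i$ is uniform and $j\sim p^\tau(\hat v_i)$.

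To define $\mathsf Q_u$, call a triple with $k\ge2^l$ *violated* if the set
$$
N=\big\{i:\ e\,(F_\tau(v_i)-F_\tau(\hat v_i))>k\delta_s\big\}
$$
has more than $n\exp(-k)$ elements. If no triple is violated, send "stop". Otherwise, take the first violated triple in a fixed order and draw $i$ uniformly from $N$. Then draw $j$ from $p^\tau(v_i)$ if $e=1$, and from $p^\tau(\hat v_i)$ if $e=-1$.

Consider one update, conditionally on the past. If $e=1$, let $\chi$ be the average of $\mathrm{KL}(p^\tau(v_i)\|p^\tau(\hat v_i))$ over $i\in N$. If $e=-1$, let $\chi=0$. Since $l\le k-1$, the relative entropy between the two conditional laws of the message is at most
$$
(l+k+3)\log2+k+\chi\le4k+\chi. \tag{A.3}
$$

Now consider the potential $\Psi=\sum_j\mathrm{KL}(u_j\|\hat u_j)$. By Hoeffding's lemma, the update lowers $\Psi$ by at least $ek\delta_s(v_{ij}-\hat v_{ij})-k^2\delta_s^2/2$. By (A.1), the conditional mean of $e(v_{ij}-\hat v_{ij})$ is at least $k\delta_s+\tau\chi$ for either sign. Since $k\tau\ge\delta_s$, the conditional mean decrease of $\Psi$ is at least
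$$
\delta_s^2\,(k^2/2+\chi). \tag{A.4}
$$

Thus $\Psi$ is a nonnegative supermartingale under $\mathsf Q_u$ with initial value at most $rL$. Let $d_s$ be the expected sum of the conditional mean decreases in round $s$. Then $\sum_sd_s\le rL$. By (A.4), every round ends almost surely.

The bound (A.3) is at most $8\delta_s^{-2}$ times (A.4), and each "stop" contributes relative entropy $\log2$. The chain rule gives
$$
I_s(u)\le\sum_{s'\le s}\big(8\delta_{s'}^{-2}d_{s'}+\log2\big).
$$
Multiplying by $\delta_s^2$ and summing over $s$ proves (i).

Let $\hat v_i^s$ be the vectors at the end of round $s$. Let $\xi_i^s$ be the largest $k$ for which some $l$ with $2^l\le k$ satisfies $|F_{\delta_{s+l}}(v_i)-F_{\delta_{s+l}}(\hat v_i^s)|>k\delta_s$, and set $\xi_i^s=0$ if there is none. It is finite because these differences are at most two.

Taking $k=\max(2^l,\xi_i^s+1)$ proves (A.2). Since no triple is violated, at most $2kn\exp(-k)$ indices have $\xi_i^s=k\ge1$. Hence $\sum_i(\xi_i^s)^2\lesssim n$. ∎

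**Lemma A.2** (Recovering the maximum). *There are functions $H_s\colon\mathbb R^r\to\mathbb R$ and, for each $v\in\mathbb R^r$, numbers $\beta_s(v)\ge1$ with*
$$
\sum_{s=0}^S\beta_s(v)^2\le S+1+6\log r
$$
*such that the following holds. If $|F_{\delta_{s+l}}(v)-F_{\delta_{s+l}}(\hat v)|\le\delta_s(2^l+\xi)$ for all $l\ge0$, then*
$$
|H_s(\hat v)-\max_jv_j|\le\delta_s\,\big(11\beta_s(v)+3\xi\big).
$$

*Proof.* The function $G(\tau)=\log\sum_j\exp((v_j-\max v)/\tau)$ is nondecreasing and takes values in $[0,\log r]$. The numbers $b_t=G(\delta_t)-G(\delta_{t+1})$, $t\ge0$, are therefore nonnegative and sum to at most $\log r$. For $R_t=2F_{\delta_{t+1}}-F_{\delta_t}$, we have the identity
$$
R_t(v)=\max_jv_j-\delta_tb_t.
$$
Define
$$
H_s(\hat v)=\sup_{l\ge0}\big(R_{s+l}(\hat v)-5\cdot2^l\delta_s\big),
$$
which is finite because $R_t(\hat v)\le\max_j\hat v_j$.

The hypothesis implies $|R_{s+l}(\hat v)-R_{s+l}(v)|\le\delta_s(5\cdot2^l+3\xi)$. Hence, for every $l\ge0$,
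$$
-\delta_s\big(2^{-l}b_{s+l}+10\cdot2^l+3\xi\big)\le H_s(\hat v)-\max_jv_j\le3\xi\delta_s.
$$
Let $l(s)$ be the least $l\ge0$ with $b_{s+l}\le4^l$, and set $\beta_s(v)=2^{l(s)}$. This choice gives the error bound.

If $l(s)\ge1$, the pair $(t,l)=(s+l(s)-1,\ l(s)-1)$ determines $s$ and satisfies $4^l<b_t$. Therefore
$$
\sum_{s=0}^S4^{l(s)}\le S+1+\sum_t\ \sum_{l:\,4^l<b_t}4^{l+1}\le S+1+\frac{16}3\sum_tb_t.\qquad∎
$$

*Proof of Proposition 2.2.* For $u\in\mathcal U$, let $h=(\max_jv_{ij})_{i\le n}$. Put $B_s^2=n^{-1}\sum_i\beta_s(v_i)^2$ and $B_{-1}=1$. Since $r\le n$, Lemma A.2 gives $\sum_{s=-1}^SB_s^2\lesssim\log n$, uniformly in $u$.

Put $h^s=(H_s(\hat v_i^s))_{i\le n}$, $h^{-1}=0$ and $z_s=h^s-h^{s-1}$. The vector $z_s$ is a function of rounds $0,\dots,s$ alone. By the two lemmas, almost surely under $\mathsf Q_u$,
$$
\|h-h^s\|_2\lesssim\sqrt n\,\delta_sB_s,\qquad\|z_s\|_2\lesssim\sqrt n\,\delta_s(B_s+B_{s-1}). \tag{A.5}
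$$

With the convention $0/0=0$, define
$$
M_s(\sigma)=\mathsf P\left(\exp\frac{\langle\sigma,z_s\rangle^2}{4\|z_s\|_2^2}\right)\ge1.
$$
This quantity does not depend on $u$. Rademacher sums are sub-Gaussian, so $\mathbb EM_s(\sigma)\le\sqrt2$. For every $\sigma$ and every $u$, the Donsker–Varadhan inequality gives
$$
\mathsf Q_u\left(\frac{\langle\sigma,z_s\rangle^2}{\|z_s\|_2^2}\right)\le4\big(I_s(u)+\log M_s(\sigma)\big).
$$

Average the identity $h=(h-h^S)+\sum_{s=0}^Sz_s$ under $\mathsf Q_u$. Using (A.5), the Cauchy–Schwarz inequality and Lemma A.1(i), we obtain
$$
\begin{aligned}
|\langle\sigma,h\rangle|&\lesssim n\delta_SB_S+\sqrt n\sum_{s=0}^S(B_s+B_{s-1})\,\delta_s\sqrt{I_s(u)+\log M_s(\sigma)}\\
&\lesssim\sqrt{n\log n}\,\Big(rL+\sum_{s=0}^S\delta_s^2\log M_s(\sigma)\Big)^{1/2}.
\end{aligned}
$$
The right side is free of $u$. By Jensen's inequality, its expectation is at most a universal multiple of $\sqrt{nrL\log n}$. ∎
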